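\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\newcommand{\pl}{{\bullet}}
\newcommand{\mk}{{\circ}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{2-Segal spaces and the Rees construction}
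\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for all locally finite 2-Segal spaces. Such a space is filtered by finite cells, and each cell either has zero multiplication or is governed by a finite group. For 2-Segal sets we classify the cells of the second kind up to isomorphism. Rees's theorem on finite $0$-simple semigroups and the classification of finite bijective solutions of the pentagon equation are special cases. For 2-Segal spaces we determine the Hall algebra modulo its radical: it is a product of corners of Hecke algebras of finite groups. As applications, we determine which semisimple algebras arise in this way and which fusion rules are counted by unital 2-Segal spaces.
\end{abstract}

\maketitle

Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock, and Tonks \cite{GKT1} traced the associativity of Hall algebras, Hecke algebras, and incidence algebras to a single source, the 2-Segal condition. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer then asked where the 2-Segal objects themselves come from. They proved that every unital 2-Segal set is the $S_\bullet$-construction of an augmented stable double category \cite{BOORS}, and later proved the analogous theorem for spaces \cite{BOORS2}. Stern gave another description, in terms of coherent algebras in spans \cite{Stern}; see also \cite{CMS}.

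These theorems translate one structure into another. They do not list the objects on either side, and they do not say which algebras are Hall algebras. Many individual Hall algebras of 2-Segal sets have been computed \cite{Bergner}, \cite{MM}, \cite{Toury}, but one would like to know whether the axioms allow examples of an entirely different nature. For instance, does some 2-Segal space count the Fibonacci rule $x^2=1+x$, or the tensor product multiplicities of a symmetric group?

In this paper we answer such questions by proving a structure theorem. Its only hypothesis is \emph{local finiteness}, the standard condition under which the incidence coalgebra is defined over $\Q$ \cite{GKT2}. For a 2-Segal set, it says that each edge is the long edge of only finitely many triangles. We do not assume that degeneracies exist, and we use the word \emph{unital} when they do. We write $\cH(X)$ for the Hall algebra of all rational functions on $\pi_0X_1$.

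Let us describe the ingredients informally. An edge $a$ is a \emph{subquotient} of an edge $c$ if it occurs in a simplex whose long edge is $c$. Edges which are subquotients of each other form a \emph{cell} $J$, and the simplices with all edges in $J$ form a 2-Segal space $X^J$. The algebras $\cH(X^J)$ are the layers of a filtration of $\cH(X)$ by ideals. If $X^J$ has no triangles, then its multiplication is zero and we call $J$ \emph{null}. Otherwise we call $J$ \emph{regular}.

Regular cells can be built from finite groups. Take a finite group $G$ and surjections $U\leftarrow P\rightarrow V$ of nonempty finite $G$-sets such that $G$ acts freely on $U\times V$. We call this a \emph{Rees datum}. The sets
\[ R_n=(U\times P^{n-1}\times V)/G, \qquad n\geq 1, \]
form a 2-Segal set, which we call the \emph{Rees construction}. We prove that in the discrete case there are no other regular cells, and that passing to spaces only allows the multiplicities recorded by $P$ to become rational numbers.

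\begin{main}
Let $X$ be a locally finite 2-Segal space.
\begin{enumerate}
\item If $X$ is a 2-Segal set and $J$ is a regular cell, then $X^J$ is the Rees construction of a Rees datum, which is unique up to isomorphism. Every Rees datum occurs.
\item For each regular cell $J$ there are a finite group $G_J$, finite $G_J$-sets $U$ and $V$, and a nonzero equivariant matrix $M\colon \Q U\to \Q V$ with nonnegative entries such that
\[ \cH(X^J)\cong \Hom_{G_J}(\Q V,\Q U), \qquad \alpha*\beta=\alpha M\beta. \]
The standard basis corresponds, up to positive scalars, to the orbits of $G_J$ on $U\times V$.
\item Let $T_J$ be the image of $M$. The quotient of $\cH(X)$ by its Jacobson radical is
\[ \cH(X)/\rad\cH(X)\;\cong\prod_{J\text{ regular}}\End_{G_J}(T_J). \]
\item If $X$ is unital and has a single cell, then $X$ is the \v{C}ech nerve of $X_0\to|X|$, and $\cH(X)$ is the Hecke algebra $\End_G(\Q E)$ of a finite group $G$ acting on a finite set $E$.
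\end{enumerate}
\end{main}

Each factor in (3) is a corner of the Hecke algebra $\End_{G_J}(\Q V)$. Hecke algebras appear in \cite{DK} as one family of examples among many, but they turn out to account for the whole semisimple part of the theory. In particular, the irreducible representations of a finite-dimensional Hall algebra are defined over cyclotomic fields. No unital 2-Segal space counts the Fibonacci rule, or the Kronecker coefficients of $S_n$ for $n\geq4$. The theorem does not classify the ways in which different cells can be glued together; that problem contains the classification of all finite posets and all finite monoids.

The closest earlier results concern two extreme cases. When composition is single-valued, cells are Green's $\mathcal J$-classes \cite{Green}, part (1) is Rees's theorem for finite semigroups \cite{Rees}, and parts (2) and (3) are the theory of Clifford, Munn, and Ponizovskii \cite{Munn}, \cite{Steinberg}. When there is only one edge, part (1) is the classification of finite bijective solutions of the pentagon equation by Colazzo, Okni\'nski, and Van Antwerpen \cite{COV}; see \cite{BS} and \cite{CJ} for related results in the measurable and Hopf-algebraic settings. In general neither the edges nor the triangles form a semigroup, and the group $G_J$ has to be constructed.

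The proof has two main steps. In Section~\ref{sec:horizontal} we study the horizontal category of the path construction of \cite{BOORS}. A Perron--Frobenius idempotent in the Hall algebra lifts to an idempotent measure on this category, which forces any two composable morphisms to factor through each other. In Section~\ref{sec:split} we use Ramsey's theorem to find a coherent idempotent in a regular cell, and we adjoin a new vertex which splits it. The first step then shows that composition through the new vertex is single-valued and that its loops form a group. Sections~\ref{sec:classification} and~\ref{sec:hall} deduce the Main Theorem. Three examples are introduced in Section~\ref{sec:examples}, and we return to them in Section~\ref{sec:revisited}.

\section{Background on 2-Segal spaces and their cells}

Spaces are $\infty$-groupoids, and all limits and fibers are homotopy limits and fibers. Sets are regarded as discrete spaces. A space $Y$ is \emph{finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all of which are finite. For a component $y$ of such a space and a function $\varphi$ on $\pi_0Y$, put
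\[ |y|=\prod_{i\geq1}|\pi_i(y)|^{(-1)^i}, \qquad \int_Y\varphi=\sum_{y\in\pi_0Y}|y|\,\varphi(y). \]
Finite spaces are closed under finite limits, and an integral can be computed by first integrating along the fibers of any map to a finite space \cite{HLA}.

We regard a semi-simplicial space $X$ as a contravariant functor $I\mapsto X(I)$ on the category $\Dinj$ of nonempty finite linear orders and order-preserving injections. The \emph{long edge} of an $n$-simplex is its edge $0n$, and its \emph{spine} consists of the edges between consecutive vertices.

\begin{defn}
A \emph{2-Segal space} is a semi-simplicial space $X$ such that, for all $i<j$ in a finite linear order $I$, the map
\[ X(I)\longrightarrow X(I\cap[i,j])\times_{X(\{i,j\})}X(I\setminus(i,j)) \]
is an equivalence. It is \emph{reduced} if $X_0$ is a point. A \emph{unital 2-Segal space} is a simplicial space whose underlying semi-simplicial space is 2-Segal.
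\end{defn}

We refer to this equivalence as \emph{cutting} along $\{i,j\}$, and to its inverse as \emph{gluing}. Repeated cutting gives the usual formulation in terms of triangulated polygons. Our use of the word unital agrees with that of \cite{BOORS}, because the unitality conditions imposed there are automatic \cite{FGKPW}. In particular, if $X$ is unital, then $s_1$ identifies $X_1$ with the pullback of $d_0\colon X_2\to X_1$ along $s_0\colon X_0\to X_1$.

\begin{lem}\label{lem:cut}
Let $X$ be 2-Segal, let $i<j$ be in $I$, and let $I'$ and $I''$ be subsets of $I$ containing $I\cap[i,j]$ and $I\setminus(i,j)$, respectively. Then $X(I)\simeq X(I')\times_{X(I'\cap I'')}X(I'')$.
\end{lem}

\begin{proof}
Cut all four terms along $\{i,j\}$. Restriction to $I'$ changes only the second factor, and restriction to $I''$ changes only the first.
\end{proof}

\begin{defn}
A 2-Segal space $X$ is \emph{locally finite} if the components of $X_1$ and the fibers of $d_1\colon X_2\to X_1$ are finite spaces. It is \emph{finite} if moreover $\pi_0X_1$ is finite. The \emph{Hall algebra} $\cH(X)$ of a locally finite 2-Segal space is the space of functions $\pi_0X_1\to\Q$, with product
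\[ (\varphi\psi)(c)=\int_{\sigma\in d_1^{-1}(c)}\varphi(d_2\sigma)\,\psi(d_0\sigma). \]
\end{defn}

Every inner face map is a base change of $d_1\colon X_2\to X_1$, so all the long edge maps $X_n\to X_1$ have finite fibers. The product is associative, because both bracketings of a triple product are integrals over the space of 3-simplices with long edge $c$. This algebra is called the incidence algebra in \cite{GKT2}. It need not have a unit if $X$ is not unital. We write $\delta_a$ for the characteristic function of a component $a$, and we note that the structure constants of these elements are nonnegative.

\begin{defn}
For $a,c\in\pi_0X_1$, write $a\leq c$ if some simplex has an edge in $a$ and its long edge in $c$. A \emph{cell} is an equivalence class for the relation $a\leq c\leq a$. For a cell $J$, let $X^J_0$ be a point, and for $n\geq1$ let $X^J_n\subseteq X_n$ consist of the simplices all of whose edges lie in $J$. The cell is \emph{regular} if $X^J_2\neq\varnothing$, and \emph{null} otherwise.

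A finite 2-Segal space is \emph{simple} if it has an edge and, for all $a,c\in\pi_0X_1$, there is a 3-simplex with edge $12$ in $a$ and long edge in $c$.
\end{defn}

The relation $\leq$ is transitive: if $b$ is the edge $ij$ of a simplex, we may delete the vertices between $i$ and $j$ and then glue in any simplex with long edge $b$. By keeping only the vertices $0,i,j,n$, we also see that $a\leq c$ if and only if $\delta_c$ occurs in one of the elements
\[ \delta_a,\qquad \delta_b\delta_a,\qquad \delta_a\delta_{b'},\qquad \delta_b\delta_a\delta_{b'}. \]
In particular, if $X$ is locally finite, then each $c$ has finitely many subquotients and every cell is finite.

If $F\subseteq\pi_0X_1$ is downward closed, then the functions on $F$ form a quotient algebra $\cH_F$ of $\cH(X)$. If $J$ is a maximal cell of $F$, then the functions supported on $J$ form an ideal of $\cH_F$. We write $\cH_{\leq J}$ for $\cH_F$ when $F$ is the downward closure of $J$.

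\begin{lem}\label{lem:cell}
Let $J$ be a cell of a locally finite 2-Segal space. Then $X^J$ is a finite 2-Segal space, and $\cH(X^J)$ is the ideal just described. If $J$ is regular, then $X^J$ is simple.
\end{lem}

\begin{proof}
Each edge of a simplex lies, for the preorder $\leq$, between some spine edge and the long edge. So a simplex belongs to $X^J$ as soon as both pieces of some cut do, and $X^J$ is 2-Segal. Finiteness and the description of $A=\cH(X^J)$ are immediate.

Suppose that $J$ is regular. An upward closed subset of $J$ is empty or equal to $J$. Since $A$ is an ideal of $\cH_{\leq J}$ and the structure constants are nonnegative, the following subsets are upward closed: the set of $c$ such that $\delta_c$ occurs in an element of $A^2$; the set of $a$ such that $A\delta_aA=0$; and, for fixed $a$, the set of $c$ such that $\delta_c$ occurs in an element of $A\delta_aA$. The first is nonempty, so it is $J$, and therefore $A^3\neq0$. Hence the second is empty, and so the third is $J$ for every $a$.
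\end{proof}

Conversely, a simple 2-Segal space consists of a single regular cell. Each of its edges is $d_1$ of some triangle, $d_2$ of some triangle, and $d_0$ of some triangle.

\section{Three families of examples}\label{sec:examples}

For the $S_\bullet$-construction of the category of finite modules over a ring, and for the 2-Segal set of a finite graph in \cite{BOORS}, a proper subquotient is strictly smaller. Every cell is then a single element, and only the degenerate edge gives a regular cell. The following examples lie at the other extreme.

\begin{ex}\label{ex:monoid}
The nerve of a finite partial monoid is a unital 2-Segal set for which $(d_2,d_0)\colon X_2\to X_1\times X_1$ is injective \cite{BOORS}. Here $a\leq c$ means that $c=bab'$ for some $b$ and $b'$, so the cells are the $\mathcal J$-classes. Every finite semigroup with zero gives an example, by deleting the zero and adjoining a unit.
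\end{ex}

\begin{ex}\label{ex:pentagon}
Let $X$ be a reduced 2-Segal set with one edge, and put $S=X_2$. The two triangulations of the square give a bijection $S\times S\cong X_3\cong S\times S$ which satisfies the pentagon equation. This identifies such 2-Segal sets with bijective set-theoretic solutions of that equation \cite[\S3.7]{DK}. If $S$ is finite and nonempty, then $X$ is simple.
\end{ex}

\begin{ex}\label{ex:hecke}
Let $K$ be a subgroup of a finite group $G$. The \v{C}ech nerve of $BK\to BG$ is the Hecke--Waldhausen construction of \cite{DK}. It is unital and simple, and its Hall algebra is the algebra of double cosets of $K$ in $G$.

More generally, consider a finite-dimensional real algebra with a basis which contains $1$ and has nonnegative structure constants. We say that it \emph{has duals} if for each basis element $a$ there is a basis element $b$ such that $1$ occurs in $ab$. Fusion rings and Bose--Mesner algebras are examples. We say that $X$ \emph{realizes} the algebra if there is an isomorphism from $\R\otimes\cH(X)$ taking the elements $\delta_a$ to positive multiples of the basis elements. If the algebra has duals, then $1\leq a\leq 1$ for all $a$, so any such $X$ has a single cell.
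\end{ex}

\section{The Rees construction}\label{sec:rees}

\begin{defn}
A \emph{Rees datum} $(G;U,P,V)$ consists of a finite group $G$, nonempty finite $G$-sets $U$, $P$, and $V$, and equivariant surjections
\[ P\to U,\quad p\mapsto p^+, \qquad\qquad P\to V,\quad p\mapsto p^-, \]
such that $G$ acts freely on $U\times V$. An isomorphism of Rees data is an isomorphism of groups together with compatible bijections of the three sets.
\end{defn}

\begin{const}\label{const:rees}
For $n\geq1$, put $\widetilde R_n=U\times P^{n-1}\times V$. For $n\geq2$, define the faces of $\xi=(u,p_1,\dots,p_{n-1},v)$ by
\[ d_0\xi=(p_1^+,p_2,\dots,p_{n-1},v), \qquad d_n\xi=(u,p_1,\dots,p_{n-2},p_{n-1}^-), \]
and let $d_i$ delete $p_i$ for $0<i<n$. The \emph{Rees construction} $R=R(G;U,P,V)$ is the reduced semi-simplicial set with $R_n=\widetilde R_n/G$ for $n\geq1$.
\end{const}

\begin{prop}\label{prop:rees}
The Rees construction is a simple 2-Segal set. It is a regular cell of a finite unital 2-Segal set.
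\end{prop}

\begin{proof}
Put $p_0^+=u$ and $p_n^-=v$. The face of $\xi$ on $[i,j]$ records the edge $(p_i^+,p_j^-)$ and the entries strictly between $i$ and $j$. The complementary face records all the other entries. Thus $\widetilde R$ satisfies the 2-Segal condition. Since $G$ acts freely on $\widetilde R_1$, passing to orbits preserves fiber products over $\widetilde R_1$, so $R$ is 2-Segal. The 3-simplex $(u,p,q,v)$ has long edge $(u,v)$ and middle edge $(p^+,q^-)$, so $R$ is simple. Freely adjoining degeneracies produces a unital 2-Segal set \cite{GKT2}, in which $R_1$ is a cell and the only other edge is degenerate.
\end{proof}

\begin{prop}\label{prop:unique}
The 2-Segal set $R(G;U,P,V)$ determines its Rees datum up to isomorphism.
\end{prop}

\begin{proof}
We work in degrees $n\geq1$. Call a semi-simplicial map a \emph{covering} if all face maps induce bijections between its fibers. These maps correspond to the coverings of the category of simplices of positive dimension of the base. The map $\widetilde R\to R$ is a principal $G$-covering. We claim that every covering of $\widetilde R$ is trivial.

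Let $L(u,v)$ be the fiber of such a covering over the edge $(u,v)$. A triangle $(u,p,v)$ gives bijections
\[ h_{u,p,v}\colon L(u,p^-)\to L(u,v), \qquad k_{u,p,v}\colon L(p^+,v)\to L(u,v), \]
and a 3-simplex $(u,p,q,v)$ gives the relations
\begin{gather*}
h_{u,q,v}\,h_{u,p,q^-}=h_{u,p,v},\qquad k_{u,p,v}\,k_{p^+,q,v}=k_{u,q,v},\\
h_{u,q,v}\,k_{u,p,q^-}=k_{u,p,v}\,h_{p^+,q,v}.
\end{gather*}
Fix $z\in P$, and let $\theta_{u,v}\colon L(z^+,z^-)\to L(u,v)$ be the common value of the two sides of the last relation for $p=q=z$. The first two relations give
\[ h_{u,q,v}\,\theta_{u,q^-}=\theta_{u,v}=k_{u,p,v}\,\theta_{p^+,v}. \]
Any edge of a simplex is joined to the long edge by at most one map $h$ and one map $k$. So the bijections $\theta_{u,v}$ trivialize the covering, as claimed.

It follows that $\widetilde R$ is the universal covering of $R$, with deck group $G$. We recover $U$ as the coequalizer of $d_1,d_2\colon\widetilde R_2\to\widetilde R_1$, and $V$ as the coequalizer of $d_0$ and $d_1$. We recover $P$ as the quotient of $\widetilde R_2$ by the relations $d_0\xi\sim d_1\xi$ and $d_2\xi\sim d_3\xi$ for $\xi\in\widetilde R_3$. The maps $P\to U$ and $P\to V$ are induced by $d_0$ and $d_2$.
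\end{proof}

\begin{rmk}
The three relations in this proof come from horizontal composition, vertical composition, and squares in the path construction of \cite{BOORS}, which makes sense without identities. Thus $G$ is the fundamental group of the double category associated to the cell.
\end{rmk}

\section{The horizontal category}\label{sec:horizontal}

We now turn to an arbitrary 2-Segal space $X$. We first recall the horizontal part of its path construction.

\begin{const}\label{const:hor}
For edges $a$, $b$, and $c$, let $\Hor(a,c)$ be the fiber of $(d_2,d_1)\colon X_2\to X_1\times X_1$ over $(a,c)$, and let $C(a,b)$ be the fiber of $(d_2,d_0)$ over $(a,b)$. An \emph{arrow} $f\colon a\to c$ is a component of $\Hor(a,c)$. Its \emph{label} $\ell(f)\in\pi_0X_1$ is given by $d_0$.

Composition $\Hor(a,b)\times\Hor(b,c)\to\Hor(a,c)$ glues two triangles as the faces $012$ and $023$ of a 3-simplex and returns the face $013$. An arrow $f\colon b\to b'$ induces a map
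\[ f^*\colon C(a,b')\to C(a,b), \]
which glues a triangle $013$ to $f$, placed at $123$, and returns the face $012$. The 2-Segal condition for 4-simplices shows that composition is associative and that $(gf)^*\simeq f^*g^*$, both up to homotopy. Choosing one point in each component of $X_1$ as the objects, we obtain a category, possibly without identities. It is finite when $X$ is finite.
\end{const}

\begin{rmk}\label{rmk:identity}
If $X$ is unital, then $s_1b$ is an identity arrow $\id_b$. It acts as the identity on the spaces $\Hor(b,c)$, $\Hor(a,b)$, and $C(a,b)$, as one sees by applying $s_1$, $s_2$, and $s_2$, respectively, to a triangle in these spaces. Only degeneracies at the final vertex of $b$ are used here.
\end{rmk}

The next lemma is a form of a result of Kildetoft and Mazorchuk on cells of positively based algebras \cite{KM}.

\begin{lem}\label{lem:PF}
If $X$ is simple, then $\R\otimes\cH(X)$ contains an idempotent $r$ with $r(a)>0$ for all $a$.
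\end{lem}

\begin{proof}
Let $s=\sum_a\delta_a$. The operator $z\mapsto szs$ has a strictly positive matrix. By Perron's theorem, there are $\lambda>0$ and a strictly positive vector $r$ such that $\lambda^{-n}s^nzs^n$ converges to a positive multiple of $r$ whenever $z$ is nonnegative and nonzero. Taking $z=s$ and $z=s^2$, we see that both $\lambda^{-n}s^{2n+1}$ and its square converge to positive multiples of $r$. So a positive multiple of $r$ is idempotent.
\end{proof}

We say that an arrow $g$ \emph{factors through} $f$ if $g=pfq$, where $p$ and $q$ are arrows and either may be omitted. The following proposition is the source of all the rigidity in this paper. The second half of its proof is a version of the classical fact that the support of an idempotent measure on a compact semigroup is a simple semigroup \cite{HR}.

\begin{prop}\label{prop:recurrent}
If $X$ is simple, then any two composable arrows factor through each other.
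\end{prop}

\begin{proof}
Let $r$ be as in Lemma~\ref{lem:PF}. To an arrow $f\colon a\to b$, assign the positive number $w(f)=|a|\,|f|\,r(\ell(f))$, where $|a|$ and $|f|$ are the cardinalities of the corresponding components of $X_1$ and $\Hor(a,b)$. We claim that
\[ w(h)=\sum_{gf=h}w(f)\,w(g) \]
for every arrow $h\colon a\to c$.

Let $Z$ be the pullback of $d_2\colon X_3\to X_2$ to the component $h\subseteq\Hor(a,c)$. We integrate the function $\xi\mapsto r(\xi_{12})r(\xi_{23})$ over $Z$ in two ways. Cutting along $\{1,3\}$ identifies the fiber of $Z\to h$ with the space of triangles with long edge $\ell(h)$. Since $r$ is idempotent, the integral is $|h|\,r(\ell(h))$. Cutting along $\{0,2\}$ identifies the fiber of $\xi\mapsto\xi_{02}$ over $b$ with the disjoint union of the products $f\times g$, taken over all $f\colon a\to b$ and $g\colon b\to c$ with $gf=h$. So the integral is also
\[ \sum_b|b|\sum_{gf=h}|f|\,|g|\,r(\ell(f))\,r(\ell(g)). \]
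Multiplying by $|a|$ proves the claim.

Consider the real algebra with the arrows as a basis, where the product is composition when it is defined and zero otherwise. The claim says that $w=\sum_fw(f)f$ is idempotent. Let $I$ be the set of arrows which factor through a given arrow. Write $w=x+y$, with $y$ supported on $I$ and $x$ on its complement. Both factors of an arrow outside $I$ lie outside $I$, so $x^2\geq x$ coefficientwise. Hence $x^i\geq x$ for all $i\geq1$. Expanding a power of $w$ according to the first occurrence of $y$ gives
\[ w=w^{n+2}\geq\sum_{i=1}^nx^i\,y\,w^{n+1-i}\geq n\,xyw \]
for every $n$. Therefore $xyw=0$, and symmetrically $wyx=0$. Every object is both the source and the target of some arrow, so $xy=yx=0$. In other words, every arrow which is composable with an arrow of $I$ belongs to $I$.
\end{proof}

We can already prove part (4) of the Main Theorem.

\begin{thm}\label{thm:unital}
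Let $X$ be a locally finite unital 2-Segal space with a single cell. Then $B=|X|$ is a connected finite space, and $X$ is the \v{C}ech nerve of $X_0\to B$. Let $G=\pi_1B$, and let $E$ be the set of components of the fiber of this map. Then $\cH(X)\cong\End_G(\Q E)$, and the elements $\delta_a$ correspond to positive multiples of the characteristic matrices of the orbits in $E\times E$.
\end{thm}

\begin{proof}
The cell contains a degenerate triangle, so $X$ is simple by Lemma~\ref{lem:cell}. For an arrow $f\colon a\to c$, Proposition~\ref{prop:recurrent} gives $\id_a=pfq$. The element $q$ of the finite monoid of endomorphisms of $a$ has a left inverse, so it is invertible, and $qpf=\id_a$. Every arrow thus has a left inverse, and so every arrow is invertible.

Let $D(a,b)$ be the space of paths in $X_0$ from the final vertex of $a$ to the initial vertex $y$ of $b$. The Segal map $X_2\to X_1\times_{X_0}X_1$ induces maps $C(a,b)\to D(a,b)$ on fibers over $X_1\times X_1$. By unitality, this map is an equivalence when $b$ is degenerate. In general, the invertible arrow $s_0b\colon s_0y\to b$ induces an equivalence $C(a,b)\to C(a,s_0y)$ over $D(a,b)=D(a,s_0y)$. So the Segal map is an equivalence in degree 2, and by cutting it is an equivalence in all degrees.

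Viewed as a morphism of the Segal space $X$, the edge $b$ has a left inverse, namely the label of the inverse of the arrow $s_0b$. Therefore $X$ is a groupoid object. Every groupoid object in spaces is the \v{C}ech nerve of the map to its realization \cite[\S\S6.1.2--6.1.3]{HTT}. The space $B$ is connected because there is only one cell. The fiber $\Phi$ of $X_0\to B$ is also the fiber of $d_1\colon X_2\to X_1$, and $X_0$ is a retract of $X_1$. Hence $\Phi$, $X_0$, and $B$ are finite.

Finally, $\pi_0X_1=(E\times E)/G$, and $(\varphi\psi)(x,z)=\sum_{y\in E}|y|\,\varphi(x,y)\psi(y,z)$. Right multiplication by the diagonal matrix with entries $|y|$ is the required isomorphism.
\end{proof}

\section{Splitting an idempotent}\label{sec:split}

Throughout this section, $X$ is a reduced simple 2-Segal space. In general it has no degenerate edges, and our aim is to adjoin one. For a semi-simplicial set $K$, we write $X(K)$ for the space of maps $K\to X$. We write $\Delta^n$ for the representable semi-simplicial set, and $\mathbb E$ for the terminal one, which has a single simplex in each dimension. A point of $X(\mathbb E)$ is called a \emph{coherent idempotent}.

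We first need a version for finite spaces of the fact that 2-Segal sets are 3-coskeletal \cite{BOORS}; compare \cite{Hackney}. The horns in the proof are among those studied by Feller \cite{Feller}.

\begin{lem}\label{lem:cosk}
The map $\mu_n\colon X_n\to X(\partial\Delta^n)$ is an equivalence for all large $n$. Consequently, if $K$ has finitely many simplices in each dimension, then $X(K)\simeq X(\sk_NK)$ for large $N$, and this space is finite.
\end{lem}

\begin{proof}
Let $n\geq3$, and let $S\subseteq[n]\setminus\{0,2\}$ contain $1$ and at least one other element. Let $\Lambda^S\subset\Delta^n$ be the union of the faces opposite to the elements of $S$. We claim that $X_n\to X(\Lambda^S)$ is an equivalence. For $|S|=2$, this is Lemma~\ref{lem:cut} with $i=0$ and $j=2$. Otherwise, choose $s\in S$ with $s>2$. Then $\Lambda^S$ is obtained from $\Lambda^{S\setminus s}$ by attaching the face opposite to $s$ along its own subcomplex of the form $\Lambda^{S\setminus s}$. The claim follows by induction on $|S|$.

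Now take $S=[n]\setminus\{0,2\}$. Then $\partial\Delta^n$ is obtained from $\Lambda^S$ by attaching one simplex of dimension $n-2$ and two of dimension $n-1$. If $\mu_{n-2}$ and $\mu_{n-1}$ are $t$-truncated, then so is $X(\partial\Delta^n)\to X(\Lambda^S)\simeq X_n$. Its section $\mu_n$ is then $\max(t-1,-2)$-truncated. The maps $\mu_1$ and $\mu_2$ are maps of finite spaces, so they are $t$-truncated for some $t$. Hence $\mu_n$ is eventually $(-2)$-truncated, that is, an equivalence. The last assertion follows by attaching the simplices of $K$ in order of dimension.
\end{proof}

\begin{lem}\label{lem:idempotent}
There is a coherent idempotent $e\in X(\mathbb E)$.
\end{lem}

\begin{proof}
We adapt the usual Ramsey-theoretic proof that a finite semigroup has an idempotent. Construct a semi-simplicial set $Y$ with a map to $X$ by induction on skeleta. For each map $\partial\Delta^n\to\sk_{n-1}Y$, and for each component of the fiber of $\mu_n$ over its image, attach one $n$-simplex and send it to a point of that component. Each $Y_n$ is finite. Every map $\Delta^n\to X$ lifts to $Y$ up to homotopy, since a lift can be extended over one face at a time. The inner face maps of $X$ are surjective on components, so all $X_n$, and hence all $Y_n$, are nonempty.

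Fix $N$, and take a simplex of $Y$ of very large dimension. Color each set of $k+1$ of its vertices by the corresponding face in $Y_k$. By Ramsey's theorem, there is an $N$-dimensional face all of whose $k$-dimensional faces are equal, for every $k\leq N$. This face defines a map $\sk_N\mathbb E\to Y\to X$. Now apply Lemma~\ref{lem:cosk}.
\end{proof}

We fix such an $e$. The next construction is the analogue of adjoining to a semigroup one object of its Karoubi envelope.

\begin{const}
A \emph{word} is a nonempty finite linear order whose elements, called vertices, are each either \emph{plain} ($\pl$) or \emph{marked} ($\mk$). A morphism of words is an order-preserving map under which the preimage of each plain vertex is empty or is a single plain vertex. Let $\Delta^w$ be the semi-simplicial set whose $k$-simplices are the morphisms $\pl^{k+1}\to w$. These are the weakly increasing sequences in $w$ in which only marked vertices repeat. In particular, $\Delta^{\mk}=\mathbb E$.

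Let $D$ be the set of marked vertices of $w$, and let $X[w]$ be the fiber of the restriction map
\[ X(\Delta^w)\longrightarrow X(\mathbb E)^D \]
over $(e,\dots,e)$. This space is contravariantly functorial in $w$. So we can delete vertices, \emph{unmark} marked vertices, and apply degeneracies at marked vertices. Let $X^+$ be the semi-simplicial space
\[ X^+_n=\coprod_{w\text{ of length }n+1}X[w]. \]
We call $w$ the \emph{type} of a simplex in $X[w]$. The simplices with only plain vertices are those of $X$. If $X$ is discrete, then so is $X^+$.
\end{const}

\begin{prop}
The semi-simplicial space $X^+$ is 2-Segal and simple.
\end{prop}

\begin{proof}
Fix $w$. For $m=([m_d])_{d\in D}$ in $\Dinj^D$ and a subword $v\subseteq w$, let $v(m)$ be the plain word obtained by replacing each marked vertex $d$ of $v$ by a block of $m_d+1$ plain vertices. The map $\colim_m\Delta^{v(m)}\to\Delta^v$ is an equivalence. Indeed, consider a simplex of $\Delta^v$ in which $d$ occurs $k_d$ times. The fiber over it is a product, indexed by $d\in D$, of colimits over $\Dinj$. If $k_d>0$, the factor is the colimit of the functor corepresented by $[k_d-1]$, which is contractible. If $k_d=0$, it is the classifying space of $\Dinj$, which is contracted by the natural maps $[n]\to[n]*[0]\leftarrow[0]$. It follows that
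\[ X(\Delta^v)\simeq\lim_mX(v(m)), \]
naturally in $v\subseteq w$.

Let $w'$ and $w''$ be the two pieces of the cut of $w$ along $\{i,j\}$. Lemma~\ref{lem:cut} applies to the subsets $w'(m)$ and $w''(m)$ of $w(m)$, using the last vertex over $i$ and the first vertex over $j$. Passing to the limit gives
\[ X(\Delta^w)\simeq X(\Delta^{w'})\times_{X(\Delta^{w'\cap w''})}X(\Delta^{w''}). \]
The corresponding square of powers of $X(\mathbb E)$ is also a pullback, and hence so is the square of fibers. Thus $X^+$ is 2-Segal. It is finite by Lemma~\ref{lem:cosk}.

Let $a$ be an edge with a marked endpoint, and let $a'$ be the result of unmarking that endpoint. Apply the degeneracy at this vertex and unmark one of its two copies. The two resulting triangles show that $a\leq a'$ and $a'\leq a$. So all edges of $X^+$ lie in the same cell as the edges of $X$. This cell is regular, and Lemma~\ref{lem:cell} shows that $X^+$ is simple.
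\end{proof}

Let $1\in X[\mk\mk]$ be the degeneracy of the point $X[\mk]$. The letters $t$ and $t'$ stand for vertices of either kind. Reversing the order of the vertices preserves all of our hypotheses, so each statement below has a mirror image, which we use freely. The proof of the next lemma is the retract argument of \cite{FGKPW}.

\begin{lem}\label{lem:unit}
The degeneracy $s_1$ identifies $X[t\mk]$ with the fiber of the map $d_0\colon X[t\mk\mk]\to X[\mk\mk]$ over $1$.
\end{lem}

\begin{proof}
Deleting $t$ gives a map of simplicial spaces $Y\to K$, where $Y_n=X[t\mk^{n+1}]$ and $K_n=X[\mk^{n+1}]$. We must show that its naturality square for $\sigma^0\colon[1]\to[0]$ is a pullback. The square for $\delta^1\colon[1]\to[2]$ is a pullback by the 2-Segal condition. Since $\sigma^0\delta^1=\id$, so is the square for $\sigma^0\colon[2]\to[1]$. Finally, $\sigma^0\colon[1]\to[0]$ is a retract of $\sigma^0\colon[2]\to[1]$, with inclusion $(\delta^2,\delta^1)$ and retraction $(\sigma^1,\sigma^0)$.
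\end{proof}

We now show that composition through a marked vertex is single-valued.

\begin{prop}\label{prop:marked}
\begin{enumerate}
\item The map $(d_2,d_1)\colon X[\mk\mk t]\to X[\mk\mk]\times X[\mk t]$ is an equivalence.
\item The map $(d_2,d_0)\colon X[t\mk t']\to X[t\mk]\times X[\mk t']$ has nonempty connected fibers.
\item For every edge $b$ of type $\mk t$, there is an arrow $b\to1$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Construction~\ref{const:hor} to $X^+$. Let $a$ be an edge which ends at a marked vertex, and let $b$ be an edge which starts at one. By Lemma~\ref{lem:unit} and its mirror image, $C(a,1)$ and $\Hor(1,b)$ are contractible. Let $\iota_b\colon1\to b$ be the unique arrow. Any arrow $f\colon b\to b'$ is composable with $\iota_b$, so it factors through $\iota_b$ by Proposition~\ref{prop:recurrent}. Hence
\begin{equation}\label{eq:factor}\tag{$*$}
f=\iota_{b'}\,\phi\qquad\text{for some arrow }\phi\colon b\to1.
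\end{equation}
Since $b$ is the source of some arrow, this proves (3).

If $b$ has type $\mk\mk$, then it has an identity arrow as in Remark~\ref{rmk:identity}. Applying \eqref{eq:factor} to $\id_b$ shows that $\Hor(b,c)$ is a retract of $\Hor(1,c)$ for every $c$ of type $\mk t$. So it is contractible, which proves (1).

For (2), each arrow $\phi\colon b\to1$ determines a component $[\phi]$ of $C(a,b)$, namely the one containing $\phi^*C(a,1)$. In particular $C(a,b)$ is nonempty. Any $\tau\in C(a,b)$ is the face $012$ of a 3-simplex, because its long edge is the source of an arrow. So $\tau$ lies in the image of $f^*$, where $f\colon b\to b'$ is the face $123$. By \eqref{eq:factor}, it lies in $[\phi]$ for some $\phi$.

It remains to show that $[\phi]$ does not depend on $\phi$. By the mirror image of (3), we can fix a triangle $\psi$ of type $\mk t\mk$ with $d_0\psi=a$ and $d_1\psi=1$. It induces a map $C(1,b)\to C(a,b)$, by the mirror image of the construction of $\phi^*$. Since $C(1,b)$ is contractible, $\psi$ also determines a component $[\psi]$ of $C(a,b)$. Given $\phi$, form a 4-simplex of type $\mk t\mk t'\mk$ by gluing $\psi$ at $012$, $\phi$ at $234$, and the totally degenerate triangle at $024$. Its face $123$ is a point of $C(a,b)$. The face $1234$ shows that this point lies in $[\phi]$, and the face $0123$ shows that it lies in $[\psi]$. Thus $[\phi]=[\psi]$ for all $\phi$.
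\end{proof}

By part (2), components $a\in\pi_0X[t\mk]$ and $b\in\pi_0X[\mk t']$ have a well-defined product $a\cdot b\in\pi_0X[tt']$, the long edge of any triangle with spine $(a,b)$. This product is associative, because both bracketings of a triple product give the long edge of the same 3-simplex, and $1$ is a unit. Put
\[ G=\pi_0X[\mk\mk],\qquad U=\pi_0X[\pl\mk],\qquad V=\pi_0X[\mk\pl]. \]
These sets are finite and nonempty. By part (1), every element of the monoid $G$ has a right inverse, so $G$ is a group. It acts on $U$ and $V$ by $gu=u\cdot g^{-1}$ and $gv=g\cdot v$.

\begin{prop}\label{prop:orbits}
The product induces a bijection $(U\times V)/G\to\pi_0X_1$.
\end{prop}

\begin{proof}
The map is well defined by associativity. Let $c\in\pi_0X_1$. Choose any triangle of type $\pl\mk\pl$. Since $X$ is simple, its long edge is the middle edge of a 3-simplex of $X$ with long edge $c$. Glue the two, and keep only the first vertex, the marked vertex, and the last vertex. The result shows that $c$ is a product.

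Since $X^+$ is simple, we can fix a 3-simplex $\rho$ of type $\mk\pl\pl\mk$ with middle edge $c$ and long edge $1$. Let $u_0\in U$ and $v_0\in V$ be its edges $13$ and $02$. If $c=u\cdot v$, glue the corresponding triangle to $\rho$ along the edge $12$, and call the new marked vertex $m$. Let $g\in G$ be the edge $0m$. Then the edge $m3$ is $g^{-1}$, so $u_0=u\cdot g^{-1}$ and $v_0=g\cdot v$. Hence $(u,v)$ lies in the orbit of $(u_0,v_0)$.
\end{proof}

\section{The classification}\label{sec:classification}

Together with Lemma~\ref{lem:cell} and Proposition~\ref{prop:rees}, the following theorem gives part (1) of the Main Theorem.

\begin{thm}\label{thm:sets}
The Rees construction is a bijection from isomorphism classes of Rees data to isomorphism classes of reduced simple 2-Segal sets.
\end{thm}

By Section~\ref{sec:rees}, only surjectivity remains to be proved. Let $X$ be a reduced simple 2-Segal set, and keep the notation of Section~\ref{sec:split}. All the spaces $X[w]$ are now sets, so the map in Proposition~\ref{prop:marked}(2) is a bijection. We use two lemmas to extend the action of $G$ to all simplices and to show that it is free.

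\begin{lem}\label{lem:move}
For each marked vertex $i$ of a word $w$, there is a right action of $G$ on $X[w]$, which we call \emph{moving} $i$. These actions commute with each other and with passage to faces which contain $i$, and moving $i$ does not change the faces which omit $i$. Moving $i$ by $g$ multiplies the edges ending at $i$ by $g$ on the right, and the edges starting at $i$ by $g^{-1}$ on the left.
\end{lem}

\begin{proof}
Let $w'$ be obtained by inserting a marked vertex $i'$ directly after $i$. We claim that deleting $i'$ and recording the edge $ii'$ gives a bijection $X[w']\to X[w]\times G$. If $i'$ has a successor $j$, cut along $\{i,j\}$ and use Proposition~\ref{prop:marked}(1). If $i'$ is last and $i$ is not first, cut along $\{0,i\}$ and use Proposition~\ref{prop:marked}(2). The remaining case $w=\mk$ is trivial.

To move $i$ by $g$ in a simplex $\xi$, take the simplex of type $w'$ corresponding to $(\xi,g)$ and delete $i$. The degeneracy at $i$ shows that $1$ acts trivially. Inserting two vertices after $i$ in succession shows that moving by $g$ and then by $h$ is moving by $g\cdot h$. Inserting a vertex after each of two marked vertices shows that their actions commute. The statements about faces follow from the uniqueness of the insertion, and those about edges from the definition of the product.
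\end{proof}

\begin{lem}\label{lem:free}
The group $G$ acts freely on $U\times V=X[\pl\mk\pl]$.
\end{lem}

\begin{proof}
An element $h$ acts by moving the marked vertex by $h^{-1}$. In the proof of Proposition~\ref{prop:orbits}, we used a fixed 3-simplex $\rho$ to assign an edge $g\in G$ to each triangle with long edge $c$. By Lemma~\ref{lem:move}, acting by $h$ on the triangle changes $g$ to $g\cdot h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $P\subseteq X[\mk\pl\mk]$ be the set of triangles with long edge $1$, and put $p^+=d_0p\in U$ and $p^-=d_2p\in V$. Let $g\in G$ act on all simplices by moving every marked vertex by $g^{-1}$. This action preserves $P$, and the two maps are equivariant. They are surjective by Proposition~\ref{prop:marked}(3) and its mirror image. By Lemma~\ref{lem:free}, we have a Rees datum $(G;U,P,V)$.

For $n\geq1$, let $w_n=\pl\mk\pl\cdots\mk\pl$ be the alternating word with $n$ marked vertices. Cutting off the triangles of type $\pl\mk\pl$ gives
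\[ X[w_n]\cong X_n\times_{X_1^n}(U\times V)^n. \]
By Proposition~\ref{prop:orbits} and Lemma~\ref{lem:free}, the group $G^n$ acts freely on $X[w_n]$, with quotient $X_n$. Let $\widetilde X_n\subseteq X[w_n]$ consist of the simplices in which all edges between marked vertices are $1$. It suffices to impose this condition on the edges $\gamma_1,\dots,\gamma_{n-1}$ between consecutive marked vertices. Moving by $(g_1,\dots,g_n)$ changes $\gamma_i$ to $g_i^{-1}\gamma_ig_{i+1}$. So each orbit of $G^n$ meets $\widetilde X_n$ in exactly one orbit of the diagonal subgroup, and
\[ X_n\cong\widetilde X_n/G. \]

Now cut off the triangles of type $\mk\pl\mk$ instead. What remains is a simplex of type $\pl\mk^n\pl$. By further cutting and Proposition~\ref{prop:marked}(2), there is exactly one such simplex with any given spine. We obtain an equivariant bijection
\[ \widetilde X_n\cong U\times P^{n-1}\times V=\widetilde R_n. \]

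It remains to compare face maps. Let $\xi\in\widetilde X_n$ correspond to $(u,p_1,\dots,p_{n-1},v)$, and call its plain vertices $x_0,\dots,x_n$. Any two marked vertices of $\xi$ are joined by the edge $1$, and moving by $1$ is trivial. So the triangle formed by $x_j$, any marked vertex to its left, and any marked vertex to its right is $p_j$. In the same way, the edge from $x_0$ to any marked vertex is $u$, and the edge from any marked vertex to $x_n$ is $v$. For $n\geq2$, deleting $x_i$ and one adjacent marked vertex gives an element of $\widetilde X_{n-1}$ which lifts the face $d_i$. By the preceding observations, its coordinates are those of Construction~\ref{const:rees}. Hence $X\cong R(G;U,P,V)$.
\end{proof}

\section{The Hall algebra}\label{sec:hall}

We return to spaces, and prove parts (2) and (3) of the Main Theorem.

\begin{thm}\label{thm:cellalgebra}
Let $X$ be a reduced simple 2-Segal space, and let $G$, $U$, and $V$ be as in Section~\ref{sec:split}. There is a nonzero equivariant matrix $M\colon\Q U\to\Q V$ with nonnegative entries such that $\cH(X)$ is isomorphic to $\Hom_G(\Q V,\Q U)$ with the product $\alpha*\beta=\alpha M\beta$. The element $\delta_{u\cdot v}$ corresponds to a positive multiple of the characteristic matrix of the orbit of $(u,v)$.
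\end{thm}

\begin{proof}
We compute in $\cH(X^+)$, which contains $\cH(X)$ as the span of the plain edges. For $g\in G$, put $[g]=\delta_g/|g|$. Proposition~\ref{prop:marked}(1) and its mirror image give
\[ [g]\,\delta_b=\delta_{g\cdot b}, \qquad \delta_a\,[g]=\delta_{a\cdot g} \]
whenever $b$ starts and $a$ ends at a marked vertex. Computing $\delta_g\delta_h$ by both formulas shows that $|g|=|h|$, so $[g][h]=[g\cdot h]$.

Put $m(u,v)=\delta_u\delta_v$. This element is a positive multiple of $\delta_{u\cdot v}$, and $m(gu,gv)=m(u,v)$. By Proposition~\ref{prop:orbits}, we obtain a basis of $\cH(X)$ by taking one such element for each orbit. Let $M(v,u)\geq0$ be the coefficient of $[1]$ in $\delta_v\delta_u$. This matrix is $G$-invariant, because $\delta_{gv}\delta_{gu}=[g]\delta_v\delta_u[g^{-1}]$. It is nonzero by Proposition~\ref{prop:marked}(3). Multiplying on the right by $[k^{-1}]$ shows that the coefficient of $[k]$ in $\delta_v\delta_{u'}$ is $M(v,ku')$. Therefore
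\[ m(u,v)\,m(u',v')=\delta_u(\delta_v\delta_{u'})\delta_{v'}=\sum_{k\in G}M(v,ku')\,m(u,kv'). \]
The matrices $\sum_{g\in G}E_{gu,gv}$, where $E_{u,v}$ is a matrix unit, satisfy the same identity for the product $*$. Sending $m(u,v)$ to this matrix gives the isomorphism.
\end{proof}

For a regular cell $J$ of a locally finite 2-Segal space, let $G_J$ and $M$ be obtained by applying this theorem to $X^J$. Let $T_J$ be the image of $M$, and put $S_J=\End_{G_J}(T_J)$. For a null cell, put $S_J=0$. The remaining argument follows the pattern familiar from semigroup algebras \cite{Munn}.

\begin{thm}\label{thm:radical}
If $X$ is locally finite, then $\cH(X)/\rad\cH(X)\cong\prod_JS_J$.
\end{thm}

\begin{proof}
Let $J$ be regular, and put $A=\cH(X^J)$. Factor $M$ as a surjection $q\colon\Q U\to T_J$ followed by the inclusion $i\colon T_J\to\Q V$. The map $\alpha\mapsto q\alpha i$ is a homomorphism $A\to S_J$. By Maschke's theorem, it is surjective and $S_J$ is semisimple. Since $\alpha*\beta*\gamma=\alpha i(q\beta i)q\gamma$, the cube of its kernel is zero. So the kernel is $\rad A$.

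Now $A$ is an ideal of $B=\cH_{\leq J}$, and hence so is $\rad A=A\cap\rad B$. The ideal $S_J=A/\rad A$ of $B/\rad A$ has a unit, so it is a direct factor. Thus $A\to S_J$ extends to a homomorphism $\cH_{\leq J}\to S_J$.

For each finite downward closed set $F\subseteq\pi_0X_1$, these maps assemble to a homomorphism
\[ \pi_F\colon\cH_F\longrightarrow\prod_{J\subseteq F}S_J. \]
We show by induction on $F$ that it is surjective with nilpotent kernel. Let $J$ be a maximal cell of $F$. The ideal $\cH(X^J)$ maps to zero in every factor except $S_J$, and it maps onto $S_J$ with nilpotent kernel; if $J$ is null, this is because its square is zero. The induced map of quotients is $\pi_{F\setminus J}$, which completes the induction.

Finally, $\cH(X)$ is the limit of the algebras $\cH_F$. Cofiltered limits of finite-dimensional vector spaces are exact, so $\cH(X)\to\prod_JS_J$ is surjective. An element $z$ of the kernel is nilpotent in every $\cH_F$, so the series $\sum_{n\geq1}z^n$ converges and $z$ is quasi-regular. The kernel is therefore contained in the radical. It equals the radical, because a product of semisimple algebras has zero radical.
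\end{proof}

The next result shows that there are no further restrictions on the semisimple quotient.

\begin{cor}\label{cor:which}
The following conditions on a $\Q$-algebra $S$ are equivalent.
\begin{enumerate}
\item There is a finite 2-Segal set $X$ with $S\cong\cH(X)/\rad\cH(X)$.
\item There is a finite 2-Segal space $X$ with $S\cong\cH(X)/\rad\cH(X)$.
\item The algebra $S$ is a finite product of algebras $\End_G(T)$, where $G$ is a finite group and $T$ is a finite-dimensional rational representation with $T^G\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Theorem~\ref{thm:radical} shows that (2) implies (3), since $M(\sum_uu)$ is a nonzero invariant vector.

Disjoint unions of 2-Segal sets give products of Hall algebras, so it remains to realize a single algebra $\End_G(T)$. Write $T=T^G\oplus T'$. Choose a finite free $G$-set $U=V$ such that $T$ embeds in $\Q U$. Let $M'$ be a nonzero multiple of an equivariant projection onto $T'$, chosen to have integer entries. Let $M''$ be a matrix of positive integers which has rank $\dim T^G$ and is constant on each product of two orbits. For large $N$, the matrix $M=M'+NM''$ has positive entries and has image isomorphic to $T$. Let $P$ be the $G$-set of triples $(v,u,k)$ with $1\leq k\leq M(v,u)$. The Hall algebra of $R(G;U,P,V)$ is, by definition, the space of invariant functions on $U\times V$ with the product $\alpha M\beta$. As in the proof of Theorem~\ref{thm:radical}, its semisimple quotient is $\End_G(T)$.
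\end{proof}

\begin{cor}\label{cor:cyclotomic}
Let $X$ be a finite 2-Segal space.
\begin{enumerate}
\item The simple complex $\cH(X)$-modules are indexed by the pairs $(J,W)$, where $J$ is a regular cell and $W$ is an irreducible constituent of $\mathbb C\otimes T_J$. The dimension of the module is the multiplicity of $W$. All these modules are defined over a cyclotomic field.
\item The algebra $\cH(X)$ is semisimple if and only if every cell is regular and, for each cell, $M$ is bijective on every isotypic component common to $\Q U$ and $\Q V$. In that case $\cH(X)$ is a product of direct factors of Hecke algebras.
\end{enumerate}
\end{cor}

\begin{proof}
The simple modules of $\mathbb C\otimes S_J$ are the nonzero spaces $\Hom_{G_J}(W,\mathbb C\otimes T_J)$. By Brauer's theorem, each $W$ is defined over the field generated by the roots of unity of order $|G_J|$. This proves (1).

For (2), the algebra $\cH(X)$ is semisimple if and only if $|J|=\dim S_J$ for every cell. This equality fails for null cells. For a regular cell, let $m_W$, $n_W$, and $t_W$ be the multiplicities of a rational irreducible representation $W$ in $\Q U$, $\Q V$, and $T_J$. Then
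\[ |J|-\dim S_J=\sum_W(m_Wn_W-t_W^2)\dim\End_{G_J}(W), \]
and $t_W\leq\min(m_W,n_W)$. The criterion follows. When it holds, $T_J$ is isomorphic to a sum of isotypic components of $\Q U$, so $S_J$ is a direct factor of $\End_{G_J}(\Q U)$.
\end{proof}

For example, the algebra $\Q[x]/(x^3-x-1)$ has nonnegative integer structure constants in the basis $1,x,x^2$. It is a field which is not contained in a cyclotomic field. So it is not the Hall algebra of a finite 2-Segal space in any basis, nor a quotient of one.

\section{The three families, revisited}\label{sec:revisited}

\begin{ex}
Let $J$ be a regular cell of a finite partial monoid, as in Example~\ref{ex:monoid}, and write $X^J=R(G;U,P,V)$. Let $M(v,u)$ be the number of $p\in P$ with $p^-=v$ and $p^+=u$. The number of triangles with spine $([u,v],[u',v'])$ is $\sum_gM(v,gu')$, so this sum is at most $1$. As $M$ has no zero row or column, the actions on $U$ and on $V$ are both free. Choose orbit representatives $u_i$ and $v_\lambda$, and write $(i,g,\lambda)$ for the edge $[u_i,gv_\lambda]$. Let $\pi_{\lambda j}$ be the element $k\in G$ with $M(v_\lambda,ku_j)=1$, if there is one. Then
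\[ (i,g,\lambda)\cdot(j,h,\mu)=(i,\,g\,\pi_{\lambda j}\,h,\,\mu), \]
and the product is defined and lies in $J$ exactly when $\pi_{\lambda j}$ exists. This is Rees's matrix description \cite{Rees}. In general, multivalued composition thus comes only from stabilizers in $U$ and $V$ and from additional orbits in $P$.
\end{ex}

\begin{ex}
In Example~\ref{ex:pentagon} there is only one edge, so $G$ acts freely and transitively on $U\times V$. Equivalently, $U=G/A$ and $V=G/B$ for subgroups with $G=AB$ and $A\cap B=1$. A $G$-set $P$ over $U\times V$ is then determined by the size $m$ of a fiber. So Theorem~\ref{thm:sets} says that nonempty finite bijective solutions of the pentagon equation are classified by an exact factorization $G=AB$ and a positive integer $m$, with $|S|=m|G|$. This recovers the classification in \cite{COV}.
\end{ex}

Finally, we settle the realization problem of Example~\ref{ex:hecke}.

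\begin{cor}\label{cor:fusion}
An algebra with duals is realized by a finite unital 2-Segal space if and only if, after a positive rescaling of its basis, it is the algebra of double cosets of a subgroup of a finite group. It is realized by a finite unital 2-Segal set if and only if, after such a rescaling, it is a group algebra.
\end{cor}

\begin{proof}
A realization $X$ has a single cell, so Theorem~\ref{thm:unital} applies. The identity matrix is a multiple of a basis element, so $G$ acts transitively on $E$, and $\End_G(\Q E)$ is a double coset algebra. If $X$ is discrete, then it is the nerve of a groupoid, which has only one object for the same reason. The converses are given by Example~\ref{ex:hecke}.
\end{proof}

\begin{ex}
Suppose that a fusion ring with structure constants $N_{ab}^c$ is realized, and that $t_aa$ corresponds to the characteristic matrix of an orbit in $E\times E$. The row sums of these matrices define a character which is positive on the basis. The only such character is the Frobenius--Perron dimension $d$, and $d(a^*)=d(a)$ \cite[\S3.3]{EGNO}. The row sum of an orbit matrix is also the coefficient of the identity in its product with its transpose. Hence $t_ad(a)=t_at_{a^*}$, and so $t_a=d(a)$. Orbit matrices have integer structure constants, so
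\[ N_{ab}^c\,\frac{d(a)\,d(b)}{d(c)}\in\mathbb Z\qquad\text{for all }a,b,c. \]

This condition fails for the rule $x^2=1+mx$ for every $m\geq1$, since $d(x)^2$ is irrational. It also fails for the representation ring of $S_n$ when $n\geq4$. Indeed, the tensor square of the representation $(n-1,1)$ contains $(n-2,2)$ once, and $2(n-1)^2/(n(n-3))$ is not an integer. So the Kronecker coefficients of $S_n$ are not the Hall numbers of any finite unital 2-Segal space, even after rescaling.
\end{ex}

\begin{rmk}
Neither hypothesis of part (1) of the Main Theorem can be removed. In a Rees construction, finite or not, the map
\[ X_3\longrightarrow X(\{0,1,3\})\times_{X(\{0,3\})}X(\{0,2,3\}) \]
is an equivalence, and this remains true for homotopy quotients by actions which are not free.

Tensor products of $\mathfrak{sl}_2$-crystals give a unital 2-Segal set, whose $n$-simplices are the connected components of $n$-fold products of irreducible crystals; compare \cite{HK}. It has a single cell, but it is not locally finite. The displayed map is not injective, because the tensor square of the two-element crystal has two components.

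Next, let $K$ be a nontrivial finite group, and give $BK$ the constant multiplication. The nerve $X_n=(BK)^n$ of this semigroup in groupoids is a simple 2-Segal space. The source of the displayed map is connected, while its target has $|K|$ components. For this reason, part (2) of the Main Theorem describes the Hall algebra of a cell rather than the cell itself.
\end{rmk}

\end{document}
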